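\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\times}
\newcommand{\pd}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Genus-three homotopy spheres with disjoint triples are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disjoint triple for a trisection is a set of three disjoint non-separating curves, one compressing in each handlebody. Aranda and Zupan proved Meier's genus-three conjecture for trisections with a homologically dependent disjoint triple. We treat arbitrary disjoint triples. A 4-manifold with such a genus-three trisection either appears on Meier's list or splits in a controlled way along a connected sum of one or two lens spaces. If it is not simply-connected, or has $b_2\leq 1$, the only possible exceptions are unions of two knot traces along a lens space. In particular, the conjecture holds for all homotopy 4-spheres, and for all manifolds with infinite fundamental group, that admit a genus-three trisection with a disjoint triple.
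\end{abstract}

\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK} filter closed smooth 4-manifolds by genus, and one would like to know at which level exotic manifolds first appear. Every manifold of trisection genus at most two is $S^4$ or a connected sum of copies of $\pm\CP^2$, $S^1\X S^3$, and $S^2\X S^2$~\cite{MZ,MSZ}. Exotic 4-spheres have recently been announced~\cite{OAI} (see also~\cite{FM}). We make no use of that work, but it adds interest to the question for homotopy spheres, where genus three is the first open case.

Let $S_p$ and $S_p'$ denote the results of the two surgeries on a loop representing $p\in\pi_1(S^1\X S^3)$. We call a 4-manifold \emph{standard} if it is diffeomorphic to $S_p$, $S_p'$, $S^4$, or a connected sum of copies of $\pm\CP^2$, $S^1\X S^3$, and $S^2\X S^2$.

\begin{conjecture}\cite{meier}\label{conj}
Every 4-manifold with a genus-three trisection is standard.
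\end{conjecture}

Suppose a trisection has central surface $\Sigma$ and spine $H_1\cup H_2\cup H_3$. A \emph{disjoint triple} consists of pairwise disjoint non-separating curves $c_1,c_2,c_3\subset\Sigma$ such that $c_i$ bounds a disk in $H_i$. The triple is \emph{dependent} if the classes $[c_i]$ are linearly dependent in the homology of $\Sigma$. The trisection is \emph{weakly reducible} if it has a disjoint triple in which two of the curves are parallel. Our starting point is the following result of Aranda and Zupan.

\begin{theorem}\cite[Theorems 1.3 and 1.4]{AZ}\label{thm:AZ}
If $X$ has a genus-three trisection with a dependent triple, then $X$ is standard.
\end{theorem}

Here we drop the homological hypothesis. By a \emph{trace} we mean the result of attaching a single 2-handle to $B^4$ or to $S^1\X B^3$. We do not count $S^3$ or $S^1\X S^2$ as lens spaces.

\begin{theorem}\label{thm:main}
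Suppose $X$ has a genus-three trisection with a disjoint triple, and that $\pi_1(X)\neq 1$ or $b_2(X)\leq 1$. Then $X$ is standard, or $X$ is a union of two traces along a lens space. In the second case, either $\pi_1(X)$ is finite and non-trivial or $X$ is a homotopy $\pm\CP^2$.
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose $X$ has a genus-three trisection with a disjoint triple. If $X$ is a homotopy 4-sphere, then $X$ is diffeomorphic to $S^4$. If $\pi_1(X)$ is infinite, then $X$ is standard.
\end{corollary}

Casson and Gordon showed that a Heegaard splitting with disjoint compressing curves on its two sides is reducible or gives rise to an essential surface~\cite{CG}. Theorem~\ref{thm:main} rests on a statement of the same shape, which holds with no restriction on $X$.

\begin{theorem}\label{thm:split}
Suppose $X$ has a genus-three trisection with a disjoint triple. Then $X$ is standard, or $X=Z\cup_N Z'$, where $N$ is a lens space or a connected sum of two lens spaces, $Z$ is a trace, and $Z'$ is the 4-manifold of a genus-two Heegaard triple.
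\end{theorem}

The proofs go as follows. Compressing along an independent triple produces three closed 3-manifolds, any two of which are Dehn fillings of the two sides of a torus in $S^3$ or $S^1\X S^2$. If the knotted sides of these tori point the same way around the triangle, we compare the orders of the three first homology groups. This forces a degenerate situation, in which $X$ bounds a simple 5-dimensional handlebody. Otherwise one of the curves is doubly primitive, and $X$ splits as in Theorem~\ref{thm:split}. When both pieces are traces and $N$ is reducible, we identify $X$ using a circle action.

\begin{remark}
We do not prove Conjecture~\ref{conj}, even for all trisections with a disjoint triple: the second alternatives in Theorems~\ref{thm:main} and~\ref{thm:split} remain open. Proposition~\ref{prop:converse} shows that unions of traces along lens spaces do have such trisections, so any proof of the conjecture must deal with them. The closest earlier work is~\cite{AZ}, on which we rely throughout. Farey trisections were treated in~\cite{AM}, and weakly reducible 4-bridge trisections in~\cite{LM}.
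\end{remark}

Section~\ref{sec:prelim} collects the results we cite. Section~\ref{sec:tech} contains the Dehn surgery arguments, which leave two cases. These are handled in Sections~\ref{sec:trace} and~\ref{sec:circ}, and the theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:q} discusses what is left.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and orientable, and $X$ is always closed and connected. We write $\eta(\cdot)$ for a regular neighborhood and $A\setminus B$ for $A-\eta(B)$. If $M$ is a 3-manifold, then $M^\circ$ is $M$ minus an open ball, and $M[c]$ is $M$ with a 2-handle attached along $c\subset\pd M$. The Dehn filling of $E$ along a slope $r$ is $E(r)$, and $\Delta(r,r')$ is the distance between slopes. The surface obtained by compressing $\Sigma$ along $c$ is $\Sigma_c$.

Every diffeomorphism of $\#^k(S^1\X S^2)$ extends over $\natural^k(S^1\X B^3)$~\cite{LP}, and homotopic loops in a 4-manifold are isotopic. We use both facts freely. Let $\ell_n\subset S^1\X S^3$ be a loop of degree $n$. Note that the boundary of a 5-manifold built from one handle of each index $0$, $1$, and $2$ is some $S_p$ or $S_p'$.

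We index the sectors of a trisection $\T$ by pairs, so that $X_{ij}\cong\natural^{k_{ij}}(S^1\X B^3)$ has boundary $Y_{ij}=H_i\cup H_j$. In genus three, $\chi(X)=5-k_{12}-k_{23}-k_{13}$, and $X$ is simply-connected if some $k_{ij}=0$. A genus-$g$ trisection with some $k_{ij}\geq g-1$ is a connected sum of genus-one trisections~\cite{MSZ}, so in genus three we may assume that every $k_{ij}\leq 1$.

A \emph{Heegaard triple} $(A,B,C)$ consists of three handlebodies with a common boundary of genus $g$. Thickening $A\cup B\cup C$ gives a 4-manifold with three boundary components. If $A\cup B$ and $A\cup C$ are connected sums of copies of $S^1\X S^2$, we fill them with 1-handlebodies to get the \emph{4-manifold of the triple}, whose boundary is $B\cup C$. By~\cite{wald}, the splitting $A\cup B\cong\#^k(S^1\X S^2)$ has a \emph{standard diagram}, made of $k$ parallel pairs and $g-k$ dual pairs of curves.

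\begin{lemma}\cite[Lemma 13]{GK}, \cite[Lemma 4.1]{AZ}\label{lem:handle}
Given any standard diagram of $A\cup B$, the 4-manifold of $(A,B,C)$ is obtained from $(B\cup C)\X I$ by attaching surface-framed 2-handles along the $g-k$ curves of $A$ that belong to dual pairs, and then filling the new boundary $A\cup C$ with a 1-handlebody.
\end{lemma}

A curve in the boundary of a handlebody $V$ is \emph{primitive} if it meets some compressing disk once. This happens if and only if $V[c]$ is a handlebody~\cite{gordon}.

\begin{lemma}\cite[Lemma 3.7]{AZ}\label{lem:AZ}
Let $H_1\cup_\Sigma H_2$ be a genus-three Heegaard splitting of $S^3$ or $S^1\X S^2$. Let $c_1$ and $c_2$ be disjoint compressing curves for $H_1$ and $H_2$ whose union does not separate $\Sigma$. Then for some ordering $(i,j)$ of $\{1,2\}$, either $c_j$ bounds a disk in $H_i$, or some compressing curve for $H_i$ misses $c_i$ and meets $c_j$ once.
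\end{lemma}

Next we list the results from Dehn surgery that we need. A 3-manifold containing a non-separating sphere counts as reducible.

\begin{theorem}\label{thm:surgery}
\mbox{}
\begin{enumerate}
\item No non-trivial surgery on a non-trivial knot in $S^3$ yields $S^3$ or $S^1\X S^2$~\cite{GL,gabai}.
\item Let $E$ be a compact irreducible 3-manifold with torus boundary. If $E(r)$ and $E(r')$ have cyclic fundamental groups and $\Delta(r,r')\geq 2$, then $E$ is Seifert fibered~\cite{CGLS}.
\item If $p/q$-surgery on a non-trivial $(a,b)$-torus knot in $S^3$ is a lens space, then $p=qab\pm1$~\cite{moser}.
\item If $J\subset S^1\X S^2$ has irreducible exterior and a non-trivial reducible surgery, then $J$ is a cable and the slope is the cabling slope~\cite{schar}. That is, $J$ lies on the boundary of a solid torus $U$, meets a meridian of $U$ at least twice, and the slope is the framing given by $\pd U$.
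\end{enumerate}
\end{theorem}

Write $L(p,q)$ as the quotient of $S^3\subset\mathbb C^2$ by $(z,w)\mapsto(\zeta z,\zeta^qw)$, where $\zeta^p=1$.

\begin{theorem}\cite{bonahon}\label{thm:lens}
The Heegaard torus of $L(p,q)$ is unique up to isotopy. Every orientation-preserving diffeomorphism of $L(p,q)$ is isotopic to the identity, to the involution induced by $(z,w)\mapsto(\bar z,\bar w)$, or, when $q^2\equiv 1 \pmod p$, to one of the involutions induced by $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(\bar w,\bar z)$.
\end{theorem}

\begin{remark}\label{rmk:push}
The fundamental group of a lens space is generated by an orbit of a circle action. Hence every loop is homotopic to the track of a point under a loop of diffeomorphisms.
\end{remark}

\begin{theorem}\cite{iwase}; see also \cite{mont}\label{thm:torus}
If $X$ is obtained from $S^4$ by removing a neighborhood of the unknotted torus and regluing $T^2\X D^2$ in any way, then $X$ is some $S_p$ or $S_p'$.
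\end{theorem}

\section{Technical lemmas}\label{sec:tech}

We begin with some consequences of Theorem~\ref{thm:surgery}.

\begin{lemma}\label{lem:knot}
Let $K\subset S^1\X S^2$ be a knot with exterior $E$, meridian $\mu$, and winding number $n\geq0$. Let $r$ be a slope with $q=\Delta(r,\mu)\geq1$.
\begin{enumerate}
\item If $n=0$, then $b_1(E(r))>0$. If in addition $E(r)$ contains a non-separating sphere, then $K$ lies in a ball.
\item If $n\geq1$, then $E$ is irreducible and the first homology of $E(r)$ has order $n^2q$.
\item Suppose $E(r)$ is $S^3$ or a lens space. If $n=1$, then $E$ is a solid torus. If $n,q\geq2$, then $K$ is a regular fiber of a Seifert fibration of $S^1\X S^2$ over $S^2(n,n)$, and the fiber slope $h$ satisfies $\Delta(h,\mu)=\Delta(h,r)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior $E$ is reducible exactly when $K$ lies in a ball. Its first homology is generated by $\mu$ and a class $t$ of winding number one, with the single relation $n\mu=0$. A longitude has the form $nt+a\mu$. This gives (2) and the first claim of (1).

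Suppose that $E(r)$ contains a non-separating sphere and $E$ is irreducible. By Theorem~\ref{thm:surgery}(4), $K$ is a cable of a knot $K_0$, and $E(r)$ is the connected sum of a lens space and a non-integral surgery on $K_0$. This surgery on $K_0$ is reducible, and $K_0$ does not lie in a ball. As cabling slopes are integral, this contradicts Theorem~\ref{thm:surgery}(4) and proves (1).

We turn to (3). If $n=q=1$, then $E(r)=S^3$, and $E$ is a solid torus by Theorem~\ref{thm:surgery}(1). If $q\geq2$, then $E$ is Seifert fibered by Theorem~\ref{thm:surgery}(2). Filling along the fiber slope gives $S^1\X S^2$ only when $E$ is a solid torus or the circle bundle over the M\"obius band, and both of these have a fibration with a different fiber slope. So we may assume that the fibration extends over $S^1\X S^2$ with $K$ as a fiber. Its base is then $S^2(m,m)$ for some $m\geq 1$. Thus either $E$ is a solid torus and $n=1$, or $K$ is a regular fiber and $n=m\geq2$. In the latter case $\Delta(h,r)=0$ would make $E(r)$ a connected sum, and $\Delta(h,r)\geq2$ would give it three exceptional fibers over $S^2$. Hence $\Delta(h,r)=1$.
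\end{proof}

For the rest of this section, $\T$ is a genus-three trisection that is not weakly reducible and has all $k_{ij}\leq1$, and $(c_1,c_2,c_3)$ is an independent disjoint triple. In particular, $\Sigma\setminus(c_1\cup c_2\cup c_3)$ is connected and planar. Let $D_i\subset H_i$ be a disk bounded by $c_i$. For $\{i,j,l\}=\{1,2,3\}$, define
\[
V_i=H_i\setminus D_i,\qquad E_{ij}=V_i[c_j],\qquad M_i=E_{ij}(c_l)=E_{il}(c_j).
\]
Thus $V_i$ is a genus-two handlebody, and $E_{ij}$ is bounded by the torus $T_{ij}=\Sigma_{c_i,c_j}$. Exchanging $\eta(D_i)$ and $\eta(D_j)$ between $H_i$ and $H_j$ shows that
\[
Y_{ij}=E_{ij}\cup_{T_{ij}}E_{ji}.
\]
We write $i\to j$ if $E_{ij}$ is a solid torus. In that case $M_i$ has Heegaard genus at most one, and $c_j$ is primitive in $V_i$ and hence in $H_i$. Since $\T$ is not weakly reducible, $c_j$ does not bound a disk in $H_i$. Lemma~\ref{lem:AZ} therefore says that any two indices are joined by at least one arrow. Let $o(M)\leq\infty$ denote the order of the first homology group of $M$.

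\begin{lemma}\label{lem:edge}
Suppose $i\to j$ and $M_j$ has Heegaard genus at most one. Then one of the following holds:
\begin{enumerate}
\item $c_l$ is the meridian of $E_{ij}$, so that $M_i\cong S^1\X S^2$ and $M_j\cong Y_{ij}$;
\item $j\to i$;
\item $o(M_i)<o(M_j)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (1) and (2) fail. Let $K\subset Y_{ij}$ be the core of $E_{ij}$. Its exterior $E_{ji}$ is not a solid torus. The manifold $M_j$ is the surgery on $K$ with slope $c_l$, whose distance from the meridian is $q=o(M_i)\geq1$.

Suppose $Y_{ij}=S^3$. Then $M_j$ is a lens space by Theorem~\ref{thm:surgery}(1), which gives (3) when $q=1$. When $q\geq2$, parts (2) and (3) of that theorem show that $K$ is a torus knot and $o(M_j)\geq 6q-1>q$.

Suppose $Y_{ij}=S^1\X S^2$, and let $n$ be the winding number of $K$. If $n=0$, then $M_j=S^1\X S^2$ and $K$ lies in a ball, by Lemma~\ref{lem:knot}(1). In that case $\pi_1(E_{ji})=\pi_1(V_j)/\langle\langle c_i\rangle\rangle$ surjects onto a free group of rank two. Finitely generated free groups are Hopfian, so $c_i$ is null-homotopic in $V_j$ and bounds a disk in $H_j$, a contradiction. Lemma~\ref{lem:knot}(3) excludes $n=1$. Therefore $o(M_j)=n^2q>q$.
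\end{proof}

\begin{proposition}\label{prop:cases}
After relabeling, one of the following holds.
\begin{enumerate}
\item[(A)] $2\to1$ and $3\to1$. Moreover, $M_2\#M_3$ is either a rational homology sphere or $Y_{23}\#(S^1\X S^2)$.
\item[(B)] Every $k_{ij}=1$, and for each $i\in\Z/3$, the manifold $E_{i,i+1}$ is a solid torus with meridian $c_{i+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose some index receives two arrows, say $2\to1$ and $3\to1$. Then $M_2$ and $M_3$ have Heegaard genus at most one, and Lemma~\ref{lem:edge} applies to an arrow between $2$ and $3$. If either manifold has infinite homology, the lemma shows that one of $E_{23}$ and $E_{32}$ is a solid torus with meridian $c_1$. The two manifolds are then $S^1\X S^2$ and $Y_{23}$, and (A) holds.

Otherwise there are exactly three arrows, and we may label them $1\to2\to3\to1$. Every $M_i$ has Heegaard genus at most one, so each arrow satisfies (1) or (3) of Lemma~\ref{lem:edge}. They cannot all satisfy (3), so some $M_j$ is $S^1\X S^2$. The arrow $i\to j$ ending at $j$ must then satisfy (1). This gives $Y_{ij}\cong M_j\cong S^1\X S^2$ and $M_i\cong S^1\X S^2$. Repeating the argument backwards around the cycle gives (B).
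\end{proof}

\section{Unions of traces}\label{sec:trace}

In case (A), the manifold $X$ splits along $M_2\#M_3$.

\begin{proposition}\label{prop:A}
In case {\rm(A)} of Proposition~\ref{prop:cases}, we have $X=Z\cup_NZ'$. Here $N\cong M_2\#M_3$ for suitable orientations, $Z$ is $X_{23}$ with one 2-handle attached, and $Z'$ is the 4-manifold of the genus-two Heegaard triple $(V_1,H_2[c_1],H_3[c_1])$. Moreover, $Z'$ is obtained from $X_{13}$ by attaching $2-k_{12}$ 2-handles.
\end{proposition}

\begin{proof}
The curve $c_1$ is primitive in $H_2$ and $H_3$. Hence $V_1\cup H_j[c_1]$ is a genus-two Heegaard splitting of $Y_{1j}$ for $j=2,3$, obtained by destabilizing. In particular, $H_1\cup H_2$ has a standard diagram in which $c_1$ belongs to a dual pair, and the other curves form a standard diagram of $V_1\cup H_2[c_1]$.

Apply Lemma~\ref{lem:handle} to this diagram, and let $Z$ be the union of $X_{23}$ and the 2-handle along $c_1$. Its boundary is $N=H_2[c_1]\cup H_3[c_1]$. By the same lemma, the remaining $2-k_{12}$ 2-handles together with $X_{13}$ form the 4-manifold of the genus-two triple.

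To identify $N$, choose a curve $s$ that cuts $\Sigma_{c_1}$ into two punctured tori, one containing $c_2$ and the other containing $c_3$. In $H_2[c_1]$, the curve $s$ bounds a disk that separates a solid torus with meridian $c_2$ from a copy of $E_{21}$. In $H_3[c_1]$, it bounds a disk that separates a solid torus with meridian $c_3$ from a copy of $E_{31}$. Thus $N=E_{21}(c_3)\#E_{31}(c_2)=M_2\#M_3$.
\end{proof}

To identify unions of traces along reducible manifolds, we first consider mapping tori of lens spaces. The proof below adapts Pao's replacement trick~\cite{pao}. For the involution $(\bar z,\bar w)$ of a lens space of odd order, the statement goes back to the work of Zeeman and Gordon on twist-spun knots~\cite{zeeman,gordon76}.

\begin{lemma}\label{lem:book}
Let $\phi$ be an orientation-preserving diffeomorphism of a lens space $L$. Let $X$ be obtained by surgery, with either framing, on a section of the mapping torus $L_\phi$. Then $X$ is some $S_d$ or $S_d'$.
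\end{lemma}

\begin{proof}
By Remark~\ref{rmk:push}, any two sections are related by a diffeomorphism of $L_\phi$. We may take $\phi$ to be one of the maps in Theorem~\ref{thm:lens}. Conjugating $w$ interchanges the last two of these, at the cost of replacing $q$ by $-q$, so we may disregard the last one. Note that $X$ is a rational homology sphere.

We claim that $X$ is obtained by surgery on a principal orbit in a manifold $X''$ with a fixed-point-free circle action of the following kind. The orbit space is a union $U_1\cup U_2$ of solid tori, and the set of exceptional orbits is either empty or the core of $U_2$. If $\phi$ is the identity, take $X''=L\X S^1$.

Otherwise $\phi$ is an involution with fixed points, and $L_\phi=(L\X S^1)/(\Z/2)$. The circle acts on it with orbit space $L/\phi$, and the exceptional orbits lie over the branch link. Take the section to be the orbit over a point of a branch component $C$. A neighborhood of this orbit is the quotient of $B^3\X S^1$ by $(t,u,\theta)\mapsto(t,-u,-\theta)$, where $B^3\subset\mathbb R\X\mathbb C$. The two maps
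\[
[t,u,\theta]\longmapsto(t,\theta^{\pm1}u,\theta^2)
\]
identify this neighborhood with $B^3\X S^1$. They differ by one full rotation along the orbit, so they give the two framings. In these coordinates the action is
\[
\lambda\cdot(t,u,v)=(t,\lambda^{\pm1}u,\lambda^2v).
\]
The same formula extends the action over the copy of $S^2\X D^2$ glued in by the surgery. There it is free away from the two disks $\{u=0\}$, and its orbit space is a 3-ball. These two disks cap off the annulus of remaining exceptional orbits over $C$, forming an invariant sphere $S\subset X$.

Since $S\cdot S=0$, an invariant tubular neighborhood of $S$ is $S^2\X D^2$. The action on this neighborhood is linear, with orbit space a 3-ball. On its boundary the action is free, so the boundary is the trivial principal bundle over $S^2$. Replace the neighborhood equivariantly by $B^3\X S^1$ to obtain $X''$. Then $X$ is surgery on a principal orbit of $X''$. In the orbit space we have twice replaced a ball by a ball, away from the other branch components. So the orbit space of $X''$ is $L/\phi$, and its exceptional orbits form the branch link with $C$ deleted.

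If $\phi(z,w)=(\bar z,\bar w)$, then $L/\phi=S^3$ and the branch link is a two-bridge knot or link. Deleting $C$ leaves the empty set or an unknot, as claimed.

If $\phi(z,w)=(w,z)$, then $L/\phi=S^3/G$ with $G\subset U(2)$. The group $G$ acts on the base of the Hopf fibration as a dihedral group, with quotient $S^2(2,2,m)$ for some $m\geq1$. The branch link consists of one or both of the fibers over the first two cone points. The stabilizer of a Hopf circle over $C$ is generated by scalar matrices and the rotation by $\pi$ about that circle. Hence $C$ is a regular fiber of the Seifert fibration of the underlying manifold. Let $U_2$ be a fibered neighborhood of the fiber over the other of these two cone points. Its complement fibers over a disk with at most one exceptional fiber, so it is a solid torus $U_1$. This proves the claim.

The part of $X''$ over $U_2$ is a tubular neighborhood of a torus. It is $T^2\X D^2$, because $b_2(X'')=0$. The part over $U_1$ is $U_1\X S^1$, and we may take the surgered orbit to lie over a point of the core of $U_1$. Rotating the disk factor of $U_1$ once along $S^1$ interchanges the two framings, so the surgered $U_1\X S^1$ does not depend on the framing up to diffeomorphism. It is the exterior in $S^4$ of the torus obtained by spinning an unknot. Theorem~\ref{thm:torus} completes the proof.
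\end{proof}

The next proposition involves no assumption on trisection genus.

\begin{proposition}\label{prop:red}
Suppose $X=Z\cup_NZ'$, where $N$ is a connected sum of two lens spaces and $Z$ and $Z'$ are traces, at least one of them built on $S^1\X B^3$. Then $X$ is some $S_d$ or $S_d'$.
\end{proposition}

\begin{proof}
Say $Z$ is built on $S^1\X B^3$, with attaching circle $J$. Since $b_1(N)=0$, the exterior of $J$ is irreducible by Lemma~\ref{lem:knot}. By Theorem~\ref{thm:surgery}(4), we have $S^1\X S^2=U\cup E$, where $U$ is a solid torus with meridian $\mu$, and $J$ is a surface-framed curve on $\pd U$ whose slope $r$ satisfies $q=\Delta(r,\mu)\geq2$. Consequently
\[
N=U[J]\cup E[J]=L_1\#L_2,\qquad L_1=U(r),\quad L_2=E(r).
\]
The belt circle of the 2-handle is $\kappa=\kappa_1\#\kappa_2$, where $\kappa_i\subset L_i$ is the core of the filling. Let $n\geq1$ be the winding number of $U$. Then $o(L_1)=q$ and $o(L_2)=n^2q$.

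In particular, the first homology of $N$ is not cyclic, so $Z'$ is also built on $S^1\X B^3$. It has a similar description, which we mark with primes. The integers $n$ and $q$ are determined by $N$, so they are the same for $Z'$. The essential sphere in $N$ is unique up to isotopy, so we may assume that both descriptions use the same sphere.

\emph{Case 1: $n=1$.} By Lemma~\ref{lem:knot}(3), $E$ is a solid torus. We may therefore write $S^1\X B^3=U\X I$ with $J\subset\pd U\X\{\frac12\}$, so that $Z=L_1^\circ\X I$. The essential sphere divides $\pd Z$ into the two ends of this product. The same is true of $Z'$. Hence $X$ is an open book with binding $S^2$ and page $L_1^\circ$. In other words, it is surgery on a section of a mapping torus of $L_1$, and Lemma~\ref{lem:book} applies.

\emph{Case 2: $n\geq2$.} Let $h$ be the fiber slope from Lemma~\ref{lem:knot}(3). It meets both $\mu$ and $r$ once, so it is isotopic to both Heegaard cores of $L_1$. By Theorem~\ref{thm:lens}, the knots $\kappa_1$ and $\kappa_1'$ are isotopic.

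The knot $\kappa_2$ is a regular fiber of a fibration of $L_2$ over $S^2(n,n)$. So it lies on the Heegaard torus and meets each of the two meridians $m_1,m_2$ exactly $n$ times. Since $\Delta(m_1,m_2)=n^2q$, its class on this torus is
\[
\pm\frac{m_1+m_2}{nq}\qquad\text{or}\qquad\pm\frac{m_1-m_2}{nq}.
\]
These cannot both be integral, because $m_1$ is primitive and $nq>2$. The same reasoning applies to $\kappa_2'$, so $\kappa_2$ and $\kappa_2'$ are isotopic.

By Remark~\ref{rmk:push}, both isotopies can be chosen to fix the point at which the connected sum is taken. After an isotopy of $N$ we may thus assume that $E'=E$, and that $\kappa'$ is $\kappa_1\#\kappa_2$ or $\kappa_1\#(-\kappa_2)$, where the sign denotes reversal of orientation.

Suppose $\kappa'=\kappa$. The two framings agree, since only one surgery on $\kappa$ has positive first Betti number. Then $X$ is the double $\pd(Z\X I)$, which is some $S_d$ or $S_d'$.

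Suppose instead that $\kappa'=\kappa_1\#(-\kappa_2)$. Both $\kappa$ and $\kappa'$ lie in $N_0=L_1\#\eta(\kappa_2)$, the complement of $E$ in $N$. Let $R$ be $N_0\X I$ with the two dual 2-handles attached at opposite ends, along $\kappa$ and $\kappa'$. The ends of $R$ are the solid tori $U$ and $U'$. Both have meridian $\mu$, the rational longitude of $E$. The complement of $R$ in $X$ is
\[
(S^1\X B^3)\cup(E\X I)\cup(S^1\X B^3)\cong(S^1\X S^3)\setminus\ell_n.
\]

Replace $E$ throughout by a solid torus $E_0$ with meridian $\mu$. This gives a manifold $X_0=R\cup(S^1\X B^3)$ of the kind treated in Case 1, and
\[
X=(X_0\setminus x)\cup\bigl((S^1\X S^3)\setminus\ell_n\bigr),
\]
where $x$ is the core of $E_0$. The first homology of $N_0\cup E_0=L_1\#E_0(r)$ is $(\Z/q)^2$, with basis $\kappa_1,\kappa_2$. That of $X_0$ is its quotient by $\kappa_1+\kappa_2$ and $\kappa_1-\kappa_2$. This quotient has order $e=\gcd(q,2)$ and is generated by $x$.

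By Case 1, $X_0$ is surgery on $\ell_e\subset S^1\X S^3$. As $e\leq2$, the loop $x$ is isotopic to a copy of $\ell_1$ disjoint from $\ell_e$. So $X$ is surgery on a loop in
\[
\bigl((S^1\X S^3)\setminus\ell_1\bigr)\cup\bigl((S^1\X S^3)\setminus\ell_n\bigr).
\]
The first piece is $S^1\X B^3$, so this union is $S^1\X S^3$.
\end{proof}

\section{Circular decompositions}\label{sec:circ}

For case (B), we use a description of $X$ that is available for every independent disjoint triple. It comes from a familiar move on Morse 2-functions: folds with disjoint vanishing cycles can be passed across one another.

Let $W_{ij}$ be obtained from $X_{ij}$ by attaching $(S^1\X D^2)\X I$ along $T_{ij}\X I\subset Y_{ij}$, with the meridian glued to $c_l$. This is a cobordism between $M_i$ and $M_j$.

\begin{lemma}\label{lem:circ}
The manifold $X$ is obtained by surgery on a loop in a cyclic union
\[
X'=W_{12}\cup_{M_2}W_{23}\cup_{M_3}W_{31}\cup_{M_1},
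\]
and the loop meets each $M_i$ once.
\end{lemma}

\begin{proof}
Let $P=\Sigma\setminus(c_1\cup c_2\cup c_3)$. Let $g\colon C\to\mathbb R$ be the local model for compressing an annulus. Its negative levels are annuli, its positive levels are pairs of disks, it has one critical point at level zero, and it is a product near $\pd C$.

Let $z_1,z_2,z_3$ be equally spaced points of $\pd D^2$. For each $i$, choose a properly embedded arc $a_i\subset D^2$ separating $z_i$ from the other two points. Choose a defining function $f_i$ for $a_i$ with $f_i(z_i)>0$, and put
\[
Q=(P\X D^2)\cup\bigcup_{i=1}^3\{(y,z)\in C\X D^2: g(y)=f_i(z)\}.
\]
The fiber of $Q\to D^2$ over a generic point $z$ is $\Sigma$ compressed along those $c_i$ for which $f_i(z)>0$. The three pieces added to $P\X D^2$ are disjoint. So the arcs may be isotoped independently, even across one another, and $Q$ changes only by a diffeomorphism respecting the fibers near the points $z_i$.

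When the arcs are small and disjoint, $Q$ is $\Sigma\X D^2$ together with neighborhoods of the disks $D_i$. Hence, for any choice of arcs, $X$ is obtained from $Q$ by attaching $V_i\X I$ along the boundary fibers near $z_i$ and filling the three boundary components with the sectors $X_{ij}$.

Now let $\rho_i$ be the radius ending at $z_i$. Take $a_i$ to be a chord perpendicular to $\rho_i$, passing just beyond the center. Near the center all three curves are compressed, so the part of $Q$ over a small central disk is $S^2\X D^2$. Replace it by $B^3\X S^1$ to obtain $X'$. Then $X$ is surgery on the core of this $B^3\X S^1$. Outside the central disk, the part of $Q$ over $\rho_i$ forms with $V_i$ a copy of $M_i^\circ$, which is capped off to $M_i$ in $X'$.

It remains to identify the part of $X'$ between $M_i$ and $M_j$. It lies over a quadrilateral, whose sides are $\rho_i$, $\rho_j$, an inner arc, and an outer arc. In this quadrilateral, $a_l$ joins $\rho_i$ to $\rho_j$, the arc $a_j$ joins $\rho_i$ to the outer side, and $a_i$ joins $\rho_j$ to the outer side. Push $a_l$ toward the inner side until the three arcs are disjoint, and let $\delta$ be a parallel arc just beyond it. The fiber over $\delta$ is $T_{ij}$.

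The region inside $\delta$, together with its share of $B^3\X S^1$, contributes $(S^1\X D^2)\X I$ with meridian $c_l$. The region outside $\delta$ is swept out by arcs from $z_i$ to $z_j$, each crossing $a_j$ and then $a_i$ once. Together with the adjacent halves of $V_i\X I$ and $V_j\X I$, it contributes only a collar on $\pd X_{ij}$. The piece is therefore $W_{ij}$.
\end{proof}

\begin{proposition}\label{prop:B}
In case {\rm(B)} of Proposition~\ref{prop:cases}, $X$ is some $S_d$ or $S_d'$.
\end{proposition}

\begin{proof}
Let $j=i+1$. The solid torus $E_{ij}$ has the same meridian as the solid torus used to form $W_{ij}$. Hence $W_{ij}$ is the exterior in $X_{ij}\cong S^1\X B^3$ of the core of $E_{ij}$, pushed into the interior. Its inner boundary is $M_i$ and its outer boundary is $M_j$.

It follows that filling $M_i$ with $S^1\X B^3$ turns $W_{ij}$ into $S^1\X B^3$. Applying this three times shows that $X'$ cut along $M_1$ is the exterior of two loops in $S^1\X S^3$. The map that reglues the two boundary components extends over $S^1\X B^3$, so
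\[
X'=\pd\bigl((S^1\X B^4)\cup(S^1\X B^3\X I)\bigr).
\]
The round handle $S^1\X B^3\X I$ consists of a 1-handle and a 2-handle.

The surgery loop of Lemma~\ref{lem:circ} meets $M_1$ once, so it can be isotoped to run over this 1-handle exactly once. The corresponding 5-dimensional 2-handle then cancels the 1-handle. Thus $X$ bounds a 5-manifold with one handle of each index $0$, $1$, and $2$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Theorem~\ref{thm:AZ} and~\cite{MSZ}, we may assume that the trisection is not weakly reducible, the triple is independent, and every $k_{ij}\leq1$. By Propositions~\ref{prop:cases} and~\ref{prop:B}, we may assume that case (A) holds. Write $X=Z\cup_NZ'$ as in Proposition~\ref{prop:A}. If $N$ is a lens space or a sum of two lens spaces, we are done.

Otherwise $N$ is $S^3$ or $Y_{23}\#(S^1\X S^2)$. In either case the Heegaard triple defining $Z'$ is a genus-two trisection. Its 4-manifold $X^*$ is obtained by filling $\pd Z'$ with a 1-handlebody, and is described by~\cite{MZ,MSZ}.

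Suppose $N=S^3$. By Theorem~\ref{thm:surgery}(1) and Lemma~\ref{lem:knot}, either the 2-handle of $Z$ is attached to $B^4$ along a $(\pm1)$-framed unknot, or it cancels the 1-handle of $S^1\X B^3$. So $X$ is $X^*\#\pm\CP^2$ or $X^*$, and is standard.

Suppose $N=Y_{23}\#(S^1\X S^2)$. The same two results show that the 2-handle of $Z$ is attached along a $0$-framed unknot. Hence $X$ is obtained by surgery on a loop in $X^*$. If $X^*$ is simply-connected, the surgery adds an $S^2$-bundle over $S^2$ as a connected summand, and $X$ is standard.

If $X^*$ is not simply-connected, then $k_{12}=k_{13}=1$, and there are two possibilities. When $k_{23}=1$, we have $X^*=S^1\X S^3$, so $X$ is some $S_d$ or $S_d'$. When $k_{23}=0$, we have $X^*=(S^1\X S^3)\#\pm\CP^2$. In that case $X$ is simply-connected, so the loop generates $\pi_1(X^*)$ and $X=\pm\CP^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
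By the previous proof, we may assume that every $k_{ij}\leq1$, that case (A) holds, and that $N$ is a lens space or a sum of two lens spaces. The hypothesis on $X$ implies that at least two of the $k_{ij}$ equal one. Exchanging the indices $2$ and $3$ if necessary, we have $k_{12}=1$. By Proposition~\ref{prop:A}, both $Z$ and $Z'$ are traces, and at least one is built on $S^1\X B^3$. If $N$ is a sum of two lens spaces, then $X$ is standard by Proposition~\ref{prop:red}.

Suppose $N$ is a lens space. If one trace is built on $B^4$, then $X$ is simply-connected with $\chi(X)=3$, so it is a homotopy $\pm\CP^2$. If both are built on $S^1\X B^3$, then Lemma~\ref{lem:knot} gives $\pi_1(N)\cong\Z/m^2$, where $m\geq2$ is the winding number of either attaching circle. The maps from $\pi_1(N)$ to $\pi_1(Z)\cong\Z/m$ and to $\pi_1(Z')\cong\Z/m$ are onto. They have the same kernel, since $\Z/m^2$ has only one subgroup of order $m$. Hence $\pi_1(X)\cong\Z/m$.
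\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both cases Theorem~\ref{thm:main} applies, and its second alternative is impossible. The only standard homotopy sphere is $S^4$, since $S_1\cong S_1'\cong S^4$.
\end{proof}

\section{Unions along lens spaces and further questions}\label{sec:q}

A knot on a genus-two Heegaard surface is \emph{doubly primitive} if it is primitive in both handlebodies. Surface-framed surgery on such a knot has Heegaard genus at most one, and the dual knot is 1-bridge with respect to the Heegaard torus. The next proposition shows that these knots produce trisections of the kind left open by Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
Let $Z$ and $Z'$ be traces of surface-framed doubly primitive knots in $S^3$ or $S^1\X S^2$, whose boundaries are identified with the same lens space $L$. Then $Z\cup_LZ'$ has a genus-three trisection with a disjoint triple.
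\end{proposition}

\begin{proof}
The attaching circle of $Z'$ lies on a genus-two Heegaard surface and is primitive on one side. By Lemma~\ref{lem:handle}, $Z'$ is the 4-manifold of a genus-two triple $(V,A,B)$ with $A\cup B=L$. By~\cite{BO}, this splitting of $L$ is a stabilization of the genus-one splitting. Place the belt circle $\kappa$ of $Z$ in 1-bridge position in the genus-one summand.

Put $H_2=A\setminus\kappa$ and $H_3=B\setminus\kappa$. Each has an annulus on $\pd\eta(\kappa)$. Identify these annuli, with the amount of twisting that realizes the integral surgery on $\kappa$ dual to the 2-handle of $Z$. Then $H_2\cup H_3$ is a genus-three splitting of $S^3$ or $S^1\X S^2$. Let $c_1$ be the core of the annulus, and let $H_1$ be $V$ with a 1-handle attached whose belt circle is $c_1$.

The splittings $H_1\cup H_2$ and $H_1\cup H_3$ are stabilizations of $V\cup A$ and $V\cup B$, so these three handlebodies form the spine of a trisection. As in Proposition~\ref{prop:A}, its 4-manifold is $Z\cup_LZ'$. Finally, let $c_2$ be the meridian of $A$ in the stabilizing summand. Let $c_3$ bound a meridian disk of $B$ in the genus-one summand that misses the trivial arc $\kappa\cap B$. Then $(c_1,c_2,c_3)$ is a disjoint triple.
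\end{proof}

Conjecture~\ref{conj} therefore predicts a positive answer to the following question.

\begin{question}
Is the union of the traces of two doubly primitive knots along a lens space always standard?
\end{question}

The answer is yes when both knots lie in $S^1\X S^2$ and their duals are isotopic in the lens space, since the union is then a double. When $X$ is simply-connected and $b_2(X)\geq2$, the piece $Z'$ of Theorem~\ref{thm:split} may have two 2-handles, and a further problem appears.

\begin{question}
Which 4-manifolds arise from genus-two Heegaard triples whose three 3-manifolds are $S^3$, $S^3$, and a connected sum of one or two lens spaces?
\end{question}

Lastly, Corollary~\ref{cor:main} shows that no genus-three trisection of an exotic 4-sphere can have a disjoint triple. A positive answer to the next question would prove the smooth Poincar\'e conjecture in genus three.

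\begin{question}
Does every genus-three trisection of a homotopy 4-sphere have a disjoint triple?
\end{question}

\end{document}
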